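# Computational Limits of Recovery from Pairwise Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the computational cost of recovering $n$ labels in a group of size $M$ from noisy differences observed along the edges of a graph. Chen, Suh and Goldsmith showed that about $n\log n/\mathsf{Hel}$ measurements suffice on homogeneous graphs, where $\mathsf{Hel}$ is the minimum squared Hellinger distance of the channel. They asked whether efficient algorithms can fall short of the statistical limit. We prove that they do, under two standard hardness assumptions.

Under the partite planted clique conjecture, and for $M$ polynomial in $n$, exact recovery remains intractable with
$$M^{1/2-\eta}\cdot\frac{n\log n}{\mathsf{Hel}}$$
measurements, for any fixed $\eta>0$. This holds for Gaussian multi-frequency synchronization on the complete graph, and for the outlier model on explicit homogeneous graphs.

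Under the hardness of learning parity with noise, a gap persists when the alphabet and channel are fixed and the graph is planar. For every $K$ there is a fixed Gaussian synchronization model in which almost all labels can be recovered from one measurement per edge, but not in polynomial time from $K$ measurements per edge. For one fixed channel on four letters, almost exact recovery is possible while no efficient algorithm beats guessing.

**Index Terms**: pairwise difference, group synchronization, statistical–computational gap, planted clique, learning parity with noise, planar graphs

## 1 Introduction

Many inference tasks ask for labels $x_1,\dots,x_n$ in a finite abelian group, given a noisy observation of $x_u-x_v$ for each edge $(u,v)$ of a graph. Three examples are the following.

- *Synchronization and alignment.* The labels are phases or shifts, and their offsets are corrupted by Gaussian noise or outliers [5, 7, 9].
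- *Community detection.* The labels are communities, and each examined pair reports whether it interacts [2, 3, 8].
- *Haplotype assembly and image segmentation.* The labels are bits, compared only at nearby positions [4, 6].

Chen, Suh and Goldsmith [1] gave a common theory for these problems. They showed that maximum likelihood (ML) recovers all labels, up to a global shift, once
$$\mathsf{Hel}\cdot\mathsf{mincut}\ \gtrsim\ \log n+\log M. \tag{1}$$
For a broad class of graphs this is order-optimal when $M\le\mathrm{poly}(n)$. However, ML searches through $M^n$ candidates. Their paper ends by asking whether general graphs exhibit a computational gap. We divide this into two questions.

1. Can the limit (1) be reached in polynomial time?
2. When the alphabet and the channel are fixed, can the graph alone make a statistically solvable problem intractable?

### 1.1 Main Contributions

Under standard assumptions, the first answer is no and the second is yes. Some assumption is needed, since Bayes-optimal estimators can be computed in polynomial space. Our bounds are proved by reductions, so they apply to all polynomial-time algorithms.

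**A polynomial gap for exact recovery.** Assuming partite planted clique is hard, exact recovery is intractable even when the left side of (1) equals $M^{1/2-\eta}$. On the complete graph the gap in sample complexity approaches $n^{1/3}$ (Theorem 1). A polynomial gap also holds for the outlier model studied in [1] (Corollary 1).

**A gap for fixed channels.** We give a criterion, involving three graphs of constant size, under which a fixed pairwise channel can simulate learning parity with noise (LPN) on planar graphs (Theorem 2). We verify it in three settings.

- For Gaussian or bit-flip noise of any level, a suitable fixed alphabet makes the gap exceed any prescribed factor $K$ (Corollary 2).
- The same holds for a stochastic block model with a fixed number of communities, observed on simple graphs (Corollary 3).
- Four letters suffice for an all-or-nothing gap on planar graphs (Corollary 4). With two letters, planar inference is always tractable.

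### 1.2 Related Work

Efficient algorithms reach the statistical limit for binary labels on random graphs [2, 3] and on graphs with locality [4], and for fixed alphabets on random graphs [5]. Approximate recovery on planar graphs is studied in [6].

Hard phases for larger alphabets were predicted by methods of statistical physics [8, 9]. For multi-frequency synchronization, the strongest evidence we know is the low-degree analysis of Kireeva, Bandeira and Kunisky [10] and its extension by Li [11]. Those results reach the spectral threshold, but they constrain general algorithms only through the low-degree heuristic. The NP-hardness of spin-glass ground states [22] and of minimum-weight colour-code decoding [23] concerns adversarial observations. We know of no earlier reduction from a standard average-case problem to the models treated here.

Our proofs use several known tools. Rejection kernels and Gaussian cloning come from [12, 13]. Brennan and Bresler [14] introduced partite planted clique, and they rotated Gaussian arrays by incidence matrices of hyperplanes over finite fields. Our first reduction uses such hyperplanes on pairs of parts to create group differences.

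The second reduction draws on Forney's normal realizations of linear codes [18] and on series–parallel amplification [19, 20]. It is also guided by the fact that a channel on $\mathbb F_2^2$ can polarize to one that reveals a single linear form [21]. The new step is to obtain each of three dependent forms, at will, from one channel.

### 1.3 Terminology and Notation

Graphs may have parallel edges unless they are called *simple*. We write $\mathsf{mincut}$ for the edge connectivity, $\mathsf{TV}$ for total variation distance, and $|w|$ for Hamming weight. *Efficient* means randomized polynomial time. We ignore rounding errors, which are negligible at polynomial precision.

### 1.4 Organization

Section 2 states the model and the assumptions. Section 3 treats exact recovery on homogeneous graphs, and Section 4 treats fixed channels on general graphs. Section 5 gives consequences for specific models, and Section 6 concludes. The proofs are in the appendices.

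## 2 Problem Formulation and Key Assumptions

### 2.1 Models

Let $\mathcal X$ be an abelian group of size $M$. A channel $W$ is a family of laws $(\mathbb P_z)_{z\in\mathcal X}$, and
$$\mathsf{Hel}:=\min_{z\ne z'}\int\big(\sqrt{\mathrm d\mathbb P_z}-\sqrt{\mathrm d\mathbb P_{z'}}\big)^2 .$$
The labels are independent and uniform. Each edge $(u,v)$ independently returns a sample from $\mathbb P_{x_u-x_v}$. The estimator knows the graph and the channel. We write $W^K$ for the channel that returns $K$ independent samples.

The *accuracy* of an estimate $\hat x$ is
$$\mathsf{acc}:=n^{-2}\,\#\{(u,v):\hat x_u-\hat x_v=x_u-x_v\}.$$
*Exact recovery* means $\mathsf{acc}=1$. *Almost exact recovery* means $\mathbb E\,\mathsf{acc}\to1$. Equivalently, with high probability all but $o(n)$ labels are right after a global shift. Guessing gives $1/M+o(1)$.

We use the following form of [1, Theorem 4], with its cut-homogeneity exponent bounded by $O(\log n)$ through the cut-counting theorem of [24].

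**Fact 1.** *There is a universal $C$ such that ML achieves exact recovery with probability $1-O(1/n)$ whenever $\mathsf{Hel}\cdot\mathsf{mincut}\ge C\log(nM)$.*

### 2.2 Hardness Assumptions

**Assumption PC.** Fix $0<\beta<1$. Take $k=\lfloor Q^\beta\rfloor$ parts of $Q$ vertices each, and pick one vertex uniformly in each part. Join all picked vertices. Join every other pair from different parts independently with probability $1/2$. Then every efficient algorithm finds the picked vertices with probability $o(1)$ as $Q\to\infty$.

This is the search form of the partite planted clique conjecture [14]. See [15] for equivalences among variants of planted clique.

**Assumption LPN.** There is a constant $0<\tau<1/2$ with the following property. Let $s\in\mathbb F_2^k$ be uniform. Given independent samples $(a,\langle a,s\rangle+e)$, with $a$ uniform and $e\sim\mathsf{Bern}(\tau)$, every efficient algorithm finds $s$ with probability $o(1)$ as $k\to\infty$.

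This is the usual polynomial-hardness form of LPN [16]. The best known algorithms take time $2^{O(k/\log k)}$ [17].

### 2.3 Rejection Kernels

Both reductions convert a biased bit into a sample from one of two prescribed laws (cf. [12, 13]).

**Fact 2.** *Suppose a bit $B$ has law $\mathsf{Bern}(p)$ or $\mathsf{Bern}(p')$, where $p<p'$. Given laws $P$ and $P'$, define*
$$R_0=\frac{p'P-pP'}{p'-p},\qquad R_1=\frac{(1-p)P'-(1-p')P}{p'-p}.$$
*Suppose both negative parts have mass at most $\varepsilon$. Then a sample from the normalized positive part of $R_B$ is within $\varepsilon$ in total variation of $P$ in the first case, and of $P'$ in the second.*

*Proof.* Both measures have mass one. Also $pR_1+(1-p)R_0=P$ and $p'R_1+(1-p')R_0=P'$. Passing to the normalized positive part changes each by at most $2\varepsilon$ in $L^1$. ∎

If $\mathrm dP'/\mathrm dP$ is computable, the sample can be drawn by rejection from $(P+P')/2$. This takes at most $2/(p'-p)$ trials on average.

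## 3 Main Results: Homogeneous Graphs

### 3.1 Hardness of Exact Recovery

Let $\mathcal X=\mathbb Z_M$ and consider the channel
$$\mathbb P_z=\mathcal N(\mu e_z,I_M),\qquad \mathsf{Hel}=2-2e^{-\mu^2/4}, \tag{2}$$
where $e_z$ is a standard basis vector. After a Fourier transform, this is Gaussian multi-frequency synchronization [9, 10] with all frequencies observed.

**Theorem 1.** *Assume PC. Fix an integer $d\ge1$ and a rational $0<\eta<1/2$, and let $M\to\infty$ through the primes. There are explicit $n$ and $\mu$ with*
$$n=M^{2d-1/2-\eta+o(1)},\qquad n\cdot\mathsf{Hel}=M^{1/2-\eta+o(1)},$$
*such that the following holds for the channel (2) on the complete graph $K_n$. ML achieves exact recovery with probability $1-o(1)$, and every efficient estimator does so with probability $o(1)$.*

*Proof.* See Appendix A. ∎

The reduction identifies each part of the clique instance with $\mathbb F_M^d$. A hidden vertex $a_u$ then generates many labels $\langle s,a_u\rangle$. Consider the array of edges between parts $u$ and $v$. Summing it along the hyperplanes $\langle s,a\rangle-\langle s',a'\rangle=c$ gives a noisy measurement of the difference of two labels. After centering, different directions carry independent noise.

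### 3.2 Size of the Gap

The number of edges in Theorem 1 exceeds $n\log n/\mathsf{Hel}$ by the factor $M^{1/2-\eta+o(1)}$. For $d=1$ and small $\eta$, this is nearly $n^{1/3}$. Large $d$ shows that a polynomial gap occurs for alphabets of size $n^c$ with $c$ arbitrarily small.

The exponent $1/2$ is the largest at which the observations can look like pure noise. Indeed, the signal raises the mean of the sum of their squares by $\binom n2\mu^2$, while under pure noise this sum has standard deviation of order $n\sqrt M$. Recovery is conjectured to be hard up to the spectral threshold $n\mu^2\asymp M$ [9, 11]. Theorem 1 does not reach that threshold.

## 4 Main Results: General Graphs

We now fix the alphabet and the channel, and let only the graph grow. We compare an unrestricted estimator using a channel $W$ with an efficient estimator using a possibly better channel $W'$, such as $W^K$.

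**Definition 1.** The pair $(W,W')$ has a *gap at level $a$* on a class of graphs if one can sample graphs $\mathcal G_k$ from the class in time $\mathrm{poly}(k)$ so that:

1. some estimator using $W$ has $\mathbb E\,\mathsf{acc}\to1$;
2. every efficient estimator using $W'$ has $\mathbb E\,\mathsf{acc}\le a+o(1)$.

The expectations include the choice of graph. The labels and the noise are drawn afterwards, exactly as in Section 2.1.

### 4.1 Preliminaries: Networks and Separability

Let $\mathcal X$ be a finite vector space over $\mathbb F_2$. A channel is *regular* if its laws are distinct, mutually absolutely continuous and efficiently samplable, with efficiently computable likelihood ratios.

A *network* is a graph with two terminals that remains planar when the terminals are joined by an edge. Give its other vertices independent uniform labels. The law of all its outputs then depends only on the difference $z$ of the terminal labels, which we call its *input*. Series and parallel compositions of networks are networks.

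A *triad* consists of elements $g_1,g_2,g_3\in\mathcal X$ and linear forms $\phi_1,\phi_2,\phi_3$ such that
$$g_1+g_2+g_3=0,\qquad\phi_1+\phi_2+\phi_3=0,\qquad\phi_i(g_j)=\mathbb I\{i\ne j\}.$$

**Definition 2.** Let $\delta=1/100$. The pair $(W,W')$ is *separable* if there are a triad and networks $\mathcal N_1,\mathcal N_2,\mathcal N_3$ such that the following hold for every input $z$.

- **(R)** Under $W$, the value $\phi_i(z)$ can be estimated from $\mathcal N_i$ with error probability at most $\delta$. For $i=3$, so can the coset $z+\{0,g_3\}$.
- **(H)** Under $W'$, the output laws of $\mathcal N_i$ at $z$ and $z+g_i$ are within $\delta$ in total variation.

### 4.2 Hardness of Almost Exact Recovery

**Theorem 2.** *Assume LPN. Every separable pair of regular channels has a gap at level $1/2$ on planar graphs. If $M=4$, it has a gap at level $1/4$.*

*Proof.* See Appendix C. ∎

Parallel edges can be removed at the cost of planarity. The *dithered* channel $\widetilde W$ draws a uniform $d\in\mathcal X$ and returns $d$ together with a sample from $\mathbb P_{z+d}$.

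**Lemma 1.** *Let $W,W'$ be regular. If $(\widetilde W,\widetilde{W'})$ has a gap at level $a$, then $(W,W')$ has a gap at level $a$ on simple graphs.*

*Proof.* See Appendix D. ∎

### 4.3 Interpretation and Discussion

1. **Where the hardness comes from.** A vertex holds three bits $\phi_1,\phi_2,\phi_3$ that sum to zero, so it is an XOR gate. An amplified copy of $\mathcal N_i$ is a wire that carries $\phi_i$ and hides the other two bits. These gates and wires can realize any linear code in the plane.

2. **Why separability is possible.** Every edge has the same channel, so no edge can be told which bit to carry. But the reliabilities of the three bits can grow in different ways under repetition. The width of a bundle of parallel edges then decides which bit survives a long chain of bundles.

3. **Why recovery is only almost exact.** The wires contain vertices of bounded degree, whose labels cannot be determined with certainty. They form a vanishing fraction of the graph.

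## 5 Consequences for Specific Applications

### 5.1 Outlier Model

Here $\mathcal X=\mathbb Z_M$. An edge reports $x_u-x_v$ with probability $p_{\rm true}$, and a uniform element otherwise [1, 5, 7].

**Corollary 1.** *Assume PC, fix a rational $0<\eta<1/2$, and let $M\to\infty$ through the primes. There are explicit simple $D$-regular graphs on $M^{\Theta(1)}$ vertices, and values of $p_{\rm true}$, with*
$$\mathsf{mincut}\ge D-1,\qquad D\cdot\mathsf{Hel}=M^{1/2-\eta+o(1)},$$
*on which ML achieves exact recovery with probability $1-o(1)$ and every efficient estimator does so with probability $o(1)$.*

*Proof.* See Appendix B. ∎

These graphs are homogeneous in the sense of [1]. The gap therefore occurs in the very regime where its statistical characterization is tight.

### 5.2 Gaussian and Bit-Flip Noise

Let $\mathcal X\subseteq\mathbb F_2^B$ be a linear code. On input $z$, an edge returns
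$$y_j=(-1)^{z_j}\xi_j,\qquad 1\le j\le B. \tag{3}$$
The $\xi_j$ are independent. In the Gaussian case $\xi_j\sim\mathcal N(1,\sigma^2)$, and (3) is Gaussian synchronization with $B$ prescribed frequencies. In the bit-flip case $\xi_j=-1$ with probability $p$, and $\xi_j=1$ otherwise.

**Corollary 2.** *Assume LPN. Fix any $\sigma>0$ or $0<p<1/2$, and any integer $K\ge1$. There is a fixed code $\mathcal X$ for which the channel $W$ in (3) makes $(W,W^K)$ have a gap at level $1/2$. This holds on planar graphs, and also on simple graphs.*

*Proof.* See Appendix E. ∎

Thus no universal constant factor in sample size makes up for limited computation, even on planar graphs.

### 5.3 Stochastic Block Model

Each vertex belongs to one of $M$ equally likely communities. Each pair in the measurement graph reveals one bit, saying whether its members interact. Communities $a$ and $b$ interact with probability $f_{ab}$.

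**Corollary 3.** *Assume LPN. For every $K\ge1$ there are a fixed $M$ and a fixed symmetric matrix $(f_{ab})$ with entries in $(0,1)$ whose channel $W$ makes $(W,W^K)$ have a gap at level $1/2$ on simple graphs.*

*Proof.* See Appendix F. ∎

### 5.4 Four Letters

**Corollary 4.** *Assume LPN. There is a channel $W$ on $\mathbb F_2^2$, with sixteen outputs and positive transition probabilities, such that $(W,W)$ has a gap at level $1/4$. This holds on planar graphs, and also on simple graphs.*

*Proof.* See Appendix G. ∎

Level $1/4$ is the accuracy of guessing. No such example exists on planar graphs when $M=2$. In that case the posterior is a zero-field planar Ising model, whose partition function is efficiently computable [25]. Fixing the parity of an edge contracts it and preserves planarity, so the posterior can be sampled edge by edge. A posterior sample is almost exact whenever some estimator is.

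## 6 Concluding Remarks

Under standard assumptions, the statistical limits of recovery from pairwise differences cannot in general be reached efficiently. The loss is polynomial for exact recovery over polynomial alphabets. For almost exact recovery over fixed alphabets, it can exceed any constant.

Three questions remain. The first is whether the exponent $1/2$ in Theorem 1 can be raised to $1$ from a standard assumption. The second is whether a gap exists for three letters, or for two letters on nonplanar graphs. The third is how fast the gap can grow with a fixed alphabet, since the alphabets in Corollary 2 are very large as a function of $K$.

## A Proof of Theorem 1

Set
$$Q=M^d,\quad k=\lfloor M^{d-\eta/2}\rfloor,\quad \pi=M^{-(1+\eta)/2},\quad t=\lceil\pi M^d/2\rceil,\quad J=\lceil\log^2M\rceil,$$
$$n=kt,\qquad \mu=\frac{M^{-(d-1/2)}}{\sqrt J\,\log M}.$$
These give the stated orders, and Fact 1 gives the claim about ML.

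Take an instance of Assumption PC with $k$ parts of size $Q$. Identify each part with $\mathbb F_M^d$, and condition on the hidden vertices $a_1,\dots,a_k$. Below, *negligible* means $M^{-\omega(1)}$. Every union bound has polynomially many terms.

**Step 1: Gaussian arrays.** Apply Fact 2 to each adjacency bit, with
$$p=\tfrac12,\qquad p'=1,\qquad P=\mathcal N(0,1),\qquad P'=\mathcal N(1/\log M,1).$$
Then $R_1=P'$ and $R_0=2P-P'$. The latter is negative only beyond $\log2\cdot\log M$, so the error is negligible.

Append $J-1$ independent standard Gaussians to each resulting variable. Apply a rotation that sends the first basis vector to $\mathbf 1/\sqrt J$. For each $u<v$, this gives $J$ independent arrays on $\mathbb F_M^{2d}$ of the form
$$X(a)=\mu M^{d-1/2}\,\mathbb I\{a=(a_u,a_v)\}+\mathcal N(0,1).$$

**Step 2: hyperplane sums.** For nonzero $\theta\in\mathbb F_M^{2d}$, define $T_\theta X\in\mathbb R^M$ by
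$$(T_\theta X)(c)=M^{-(d-1/2)}\sum_{a:\langle\theta,a\rangle=c}X(a).$$
Each hyperplane has $M^{2d-1}$ points. Hence $T_\theta X$ has law (2) with input $\langle\theta,(a_u,a_v)\rangle$.

If $\theta$ and $\theta'$ are not proportional, any two of their hyperplanes meet in $M^{2d-2}$ points. The cross-covariance of $T_\theta X$ and $T_{\theta'}X$ is therefore $\mathbf 1\mathbf 1^\top/M$. Replace the component of each $T_\theta X$ along $\mathbf 1/\sqrt M$ by a fresh $\mathcal N(\mu/\sqrt M,1)$ variable. This preserves its law and removes the cross-covariances.

Thus one array gives *independent* samples from (2) for any family of pairwise non-proportional vectors $\theta$.

**Step 3: the vertices.** Independently for each $u$, put each nonzero vector of $\mathbb F_M^d$ into $S_u$ with probability $\pi$. Except with negligible probability:

- (a) $|S_u|\ge t$ for all $u$;
- (b) every affine line contains at most $2\pi M$ points of each $S_u$;
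- (c) for $u\ne v$ and nonzero $s,s'$, at most $J$ scalars $\lambda$ satisfy both $\lambda s\in S_u$ and $\lambda s'\in S_v$.

Properties (a) and (b) follow from the Chernoff bound. The count in (c) is $\mathsf{Binomial}(M-1,\pi^2)$, which has mean below one, so it exceeds $J$ with probability at most $1/J!$.

Shrink each $S_u$ to size $t$. The $n$ vertices are the pairs $(u,s)$ with $s\in S_u$. Their provisional labels are $\langle s,a_u\rangle$.

**Step 4: the edges.** For the edge from $(u,s)$ to $(v,s')$ with $u<v$, use $\theta=(s,-s')$ on an array of the pair $\{u,v\}$. By (c), edges with proportional $\theta$ can be assigned different arrays.

For the edge from $(u,s)$ to $(u,s')$, use an array of some pair $\{u,v\}$. Let $\theta$ equal $s-s'$ on the coordinates of $u$ and zero on those of $v$. By (b), at most $2t\pi M=O(M^{d-\eta})$ edges within part $u$ share a direction. This is less than $k-1$, so they can be assigned different $v$. These directions differ from those of the edges between parts and of the edges within part $v$.

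Step 2 now supplies independent observations on all edges of $K_n$.

**Step 5: recovering the clique.** Add an independent uniform known shift to each label, and cyclically shift each observation accordingly. The labels and observations now have the law of the model, up to negligible total variation.

Exact recovery reveals $\langle s-s',a_u\rangle$ for all $s,s'\in S_u$. Since $t>M^{d-1}$, the set $S_u$ lies in no affine hyperplane, so these values determine $a_u$. By Assumption PC, an efficient estimator succeeds with probability $o(1)$. ∎

## B Proof of Corollary 1

Start from Theorem 1 with $d=1$. Let
$$\epsilon=\mathbb P\{\mathcal N(\mu,1)>0\}-\tfrac12\asymp\mu,\qquad \nu=\epsilon/J.$$
On an edge with input $z$, the bits $\mathbb I\{y(c)>0\}$ are independent. They have mean $1/2+\epsilon$ at $c=z$ and mean $1/2$ elsewhere.

Apply Fact 2 to each bit, with $P=\mathsf{Poisson}(1)$ and $P'=\mathsf{Poisson}(1+\nu)$. For $j\le J$, the likelihood ratio $e^{-\nu}(1+\nu)^j$ lies in $[1-2\epsilon,1+2\epsilon]$, so $R_0$ and $R_1$ are nonnegative there. Their negative mass is at most $\epsilon^{-1}(P+P')\{j>J\}$, which is negligible.

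Treat the resulting counts as multiplicities of the symbols $c$, and list the multiset in random order. Given its length, the list is an i.i.d. sample from the outlier channel with $p_{\rm true}=\nu/(M+\nu)$. Except with negligible probability, it has at least $L=\lfloor M/2\rfloor$ entries. Keep the first $L$. For this channel,
$$\mathsf{Hel}=\frac{2(\sqrt{1+\nu}-1)^2}{M+\nu}\asymp\frac{\nu^2}{M}.$$

Replace each vertex of $K_n$ by a clique of size $D=(n-1)L$. Join every two cliques by $L$ edges, so that all joining edges together form a perfect matching. This graph is simple and $D$-regular. A cut that splits a clique has at least $D-1$ edges, and any other cut has at least $D$. Also $D\cdot\mathsf{Hel}\asymp n\nu^2=M^{1/2-\eta+o(1)}$, so Fact 1 applies.

Give each vertex $w$ of clique $u$ the label $x_u+r_w$, with known independent uniform $r_w$. Observations inside a clique can be sampled directly. On a joining edge $(w,w')$, add $r_w-r_{w'}$ to one of the $L$ samples, using each sample once. Exact recovery on this instance gives exact recovery in Theorem 1. ∎

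## C Proof of Theorem 2

### C.1 Chains and wires

**Lemma 2.** *Put $\ell$ copies of a fixed network in series. Let $N_z$ be the output law of one copy and $C_z$ that of the chain. Fix $g\in\mathcal X$.*

1. *If one copy estimates a linear form with error at most $\delta$ for every input, the chain estimates it with error at most $(1-(1-2\delta)^\ell)/2$.*
2. *$\mathsf{TV}(C_z,C_{z+g})\le\max_{z'}\mathsf{TV}(N_{z'},N_{z'+g})^\ell$.*
3. *Let the channel be regular. Given $z$ and a bit $\beta+e$, where $e\sim\mathsf{Bern}(\tau)$, one can efficiently sample within $O(\delta^\ell)$ of $C_{z+\beta g}$ without knowing $\beta$.*

*Proof.* For part 1, add the $\ell$ estimates. Given the inputs of the copies, the errors are independent, so their biases multiply.

For the other parts, draw $z_1,\dots,z_\ell$ uniformly subject to $\sum_j z_j=z$. Let $m_j=(N_{z_j}+N_{z_j+g})/2$, and define $B_j$ by
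$$N_{z_j+cg}=(1+(-1)^cB_j)\,m_j,\qquad c\in\mathbb F_2.$$
Averaging $\bigotimes_jN_{z_j+c_jg}$ over the vectors $c$ of parity $\beta$ gives
$$\Big(1+(-1)^\beta\prod_jB_j\Big)\bigotimes_jm_j. \tag{4}$$
Averaging (4) over $(z_j)$ gives $C_{z+\beta g}$. Part 2 follows because $\mathbb E_{m_j}|B_j|=\mathsf{TV}(N_{z_j},N_{z_j+g})$.

For part 3, draw $(z_j)$ and apply Fact 2 to the two laws (4), with $p=\tau$ and $p'=1-\tau$. The signed measures have densities $1\pm U$, where $U=\prod_jB_j/(1-2\tau)$.

By regularity, $|B_j|<1$ almost surely. There are finitely many inputs, so some constant $q\ge1$ gives $\mathbb E_{m_j}|B_j|^q\le\delta$ for all of them. The negative mass is then at most $\mathbb E|U|^q\le(1-2\tau)^{-q}\delta^\ell$. Each $B_j$ is computable because one copy has constant size. ∎

For LPN in dimension $k$, set
$$\ell=\lceil\log_2k\rceil,\qquad\theta=(1-2\delta)^\ell,\qquad R=\lceil k\theta^{-2}\rceil,\qquad m=8R.$$
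A *chain of type $i$* is $\ell$ copies of $\mathcal N_i$ in series. A *wire of type $i$* is $R$ such chains in parallel. Wires have two properties.

- Under $W$, a majority vote finds $\phi_i(z)$ with error at most $e^{-R\theta^2/2}\le e^{-k/2}$. For $i=3$ this applies to every form vanishing on $g_3$, so it also finds the coset of $z$.
- Under $W'$, the output laws at $z$ and $z+g_i$ are within $R\delta^\ell$.

### C.2 The circuit

Let $A\in\mathbb F_2^{m\times k}$ be uniform. Define types $c_{ij}\in\{1,3\}$ by $c_{i0}=1$, with $c_{ij}\ne c_{i,j-1}$ exactly when $A_{ij}=1$. Then
$$\phi_{c_{ij}}=\phi_{c_{i,j-1}}+A_{ij}\phi_2. \tag{5}$$

The network $\mathcal H_A$ has terminals $o,v$ and junctions $(i,j)$ for $1\le i\le m$ and $1\le j\le k$. Write $(i,0)=o$. Join:

- $(i,j)$ to $(i+1,j)$ by a wire of type 2;
- $(i,j-1)$ to $(i,j)$ by a wire of type $c_{i,j-1}$;
- $(i,k)$ to $o$ by a *single chain* of type $c_{ik}$;
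- $v$ to $o$ by a wire of type 3, and $v$ to $(1,1)$ by a wire of type 2.

The skeleton is a grid with $o$ in its outer face. The vertex $v$ lies on a path parallel to the edge from $o$ to $(1,1)$. Substituting networks for edges preserves planarity, so $\mathcal H_A$ is a network. It has polynomial size.

### C.3 The input of the circuit can be recovered

Use the channel $W$. With probability $1-o(1)$, all wires are decoded correctly. Put $w_{ij}=x_{(i,j)}-x_o$ and $\sigma_j=\phi_2(w_{1j})$.

The vertical wires reveal $\phi_2(w_{ij})+\sigma_j$. By (5) and induction along row $i$, the horizontal wires then reveal
$$\phi_{c_{ik}}(w_{ik})+(A\sigma)_i .$$
The closing chains estimate $\phi_{c_{ik}}(w_{ik})$. Given the labels of $o$ and the junctions, their errors are independent, each with probability at most $(1-\theta)/2$. We thus obtain a noisy copy of $A\sigma$.

Except with probability $2^ke^{-m/8}=o(1)$, every nonzero $\sigma'$ has $|A\sigma'|\ge m/4=2R$. By Hoeffding's inequality, nearest-codeword decoding then fails with probability at most $2^ke^{-R\theta^2}=o(1)$.

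From $\sigma_1$ and the wire of type 2 at $v$, we get $\phi_2(x_v-x_o)$. The wire of type 3 gives $x_v-x_o$ modulo $g_3$. Since $\phi_2(g_3)=1$, this determines $x_v-x_o$.

### C.4 The input of the circuit is computationally hidden

Use the channel $W'$. We show that for each $z$, no efficient test given $A$ and the outputs of $\mathcal H_A$ distinguishes input $z$ from $z+g_3$ with nonvanishing advantage.

Take LPN samples $(A,As+e)$. On $V=\{0,g_1,g_2,g_3\}$, any two of the forms $\phi_i$ are coordinates, and $\phi_i$ has kernel $\{0,g_i\}$. For the analysis, define $h_o=0$, $h_v=s_1g_3$, and $h_{ij}\in V$ by
$$\phi_2(h_{ij})=s_j,\qquad\phi_{c_{i,j-1}}(h_{ij})=\sum_{l<j}A_{il}s_l .$$
By (5), $\phi_{c_{ij}}(h_{ij})=\sum_{l\le j}A_{il}s_l$. This has two consequences.

- Across each wire of type $c$, the difference of $h$ lies in $\{0,g_c\}$.
- Across the chain closing row $i$, it lies in $(As)_i\,g_2+\{0,g_{c_{ik}}\}$.

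The reduction sets $r_o=0$ and $r_v=z$, and draws the $r_{ij}$ independently and uniformly. It samples each wire with input equal to the difference of $r$ across it. It samples the chain closing row $i$ by Lemma 2(3), using base input $r_{ik}$, direction $g_2$, and the bit $(As+e)_i$.

Condition on $(A,s,r)$, and compare these outputs with honest outputs for the labels $x=r+h$. In both cases the wires and closing chains are independent. Each wire is within $R\delta^\ell$ of its honest law, and each closing chain is within $O(\delta^\ell)$. Since $\delta/(1-2\delta)^4<2^{-6}$, the total error is
$$O(mkR\,\delta^\ell)=O(k^3\theta^{-4}\delta^\ell)=O(k^{-3}).$$
Given $(A,s)$, the junction labels $r+h$ are independent and uniform. Hence, for every $s$, the reduction outputs a sample within $O(k^{-3})$ of $\mathcal H_A$ with input $z+s_1g_3$.

Suppose a test has constant advantage for infinitely many $k$. Estimate its two acceptance probabilities by sampling. Then run it on $k$ independent outputs of the reduction, each made from fresh LPN samples. This finds $s_1$ with error $e^{-\Omega(k)}$. Permuting the coordinates finds all of $s$, contradicting Assumption LPN.

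It follows that no efficient algorithm guesses a uniform input with probability above $1/2+o(1)$.

If $M=4$, then $\phi_1$ determines the coset modulo $g_1$, so the indices 1 and 3 may be exchanged. Put independent circuits of the two kinds in series. The input remains recoverable under $W$. Under $W'$, shifts by $g_3$ and by $g_1$ are both undetectable, because either shift can be assigned to the circuit that hides it. By the triangle inequality all four inputs are indistinguishable, and the guessing probability is at most $1/4+o(1)$.

### C.5 From one pair to almost all pairs

Take $k$ independent copies of the network just constructed. Identify their first terminals as $o$, and call the others $v_1,\dots,v_k$. Let $T$ be the number of vertices so far. Attach $T$ new vertices to each $v_a$, each by $k$ parallel edges. The graph is planar, and the new vertices form a fraction $k/(k+1)$ of it.

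Under $W$, the label of each new vertex can be found relative to $x_o$ with probability $1-o(1)$. Thus $\mathbb E\,\mathsf{acc}\to1$.

Now take an efficient estimator using $W'$, and a challenge network with uniform unknown input. Insert the challenge as copy $a$, for uniform $a$. Simulate all the other copies with their attached vertices. Also simulate the edges attaching new vertices to $v_a$, by drawing those vertices' offsets from $v_a$.

With probability $1-O(1/k)$, a uniform pair of vertices consists of new vertices attached to different copies. A correct difference for such a pair, with its first member attached to $v_a$, reveals the challenge input. By symmetry among the copies, we guess this input with probability at least $\mathbb E\,\mathsf{acc}-O(1/k)$. Section C.4 completes the proof. ∎

## D Proof of Lemma 1

Suppose $\mathcal G_k$ has $n$ vertices and $E$ edges. Enlarge each vertex $u$ to a clique of size $D=(k+n+E)^2$ with root $u$. Move each original edge to a private pair of non-root vertices in the two cliques. The new graph is simple.

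For a vertex $w$ in clique $u$, put $r_w=x_w-x_u$. The offsets of non-root vertices are independent and uniform, and are independent of the root labels. An original edge $(u,u')$, moved to $(w,w')$, has input $x_u-x_{u'}+d$, where $d=r_w-r_{w'}$.

Under $W$, Fact 1 finds all offsets with probability $1-O(n/D)$. This produces an instance of $\widetilde W$ on $\mathcal G_k$, so almost exact recovery is possible.

Conversely, take an instance of $\widetilde{W'}$ on $\mathcal G_k$. Draw the offsets uniformly subject to the given dithers, and simulate the edges inside the cliques. This is an exact sample from $W'$ on the new graph. Given an estimate $\hat x$ there, estimate $x_u$ by $\hat x_w-r_w$ for a uniform $w$ in clique $u$. The expected accuracy does not decrease. ∎

## E Proof of Corollary 2

Let $\rho<1$ be the Bhattacharyya coefficient of the laws of $\xi$ and $-\xi$. Let $\omega_0\in(0,1)$ be one minus their total variation distance, and put $\omega=\omega_0^K$.

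Each $\mathcal N_i$ will be a series of $L_i$ bundles, each consisting of $r_i$ parallel edges. For a code $C$ and a set $S$ of coordinates, let $C(S)$ be the subcode supported in $S$.

### E.1 Hiding by erasures

One observation of a coordinate can be generated so that, with probability $\omega_0$, it is drawn independently of the input. Under $W^K$, call a coordinate *erased* in a bundle of $r$ edges if this happens for all $Kr$ of its observations. Coordinates are erased independently, with probability $\omega^r$.

Condition on the erased sets $S_1,\dots,S_L$ of a series of bundles. The output of bundle $a$ depends only on its input modulo $\mathcal X(S_a)$. Suppose $g=\sum_au_a$ with $u_a\in\mathcal X(S_a)$. Shifting the input of bundle $a$ by $u_a$ shows that the series has the same conditional law at $z$ and $z+g$.

If no such decomposition exists, some linear form $f$ with $f(g)=1$ vanishes on every $\mathcal X(S_a)$. Suppose that in one bundle
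$$\mathbb P\{f\text{ is nonzero on }\mathcal X(S)\}\ge q\quad\text{for every }f\text{ with }f(g)=1. \tag{6}$$
Then $L=\lceil(B+5)/q\rceil$ bundles give total variation at most $2^Be^{-qL}\le e^{-5}<\delta$.

**Lemma 3.** *Let $S$ contain each coordinate independently with probability $\epsilon$. Suppose the code $C$ satisfies*
$$\sum_{w\in C^\perp\setminus\{0\}}e^{-\epsilon|w|/2}\le\epsilon/2. \tag{7}$$
*Then every nonzero linear form on $C$ is nonzero on $C(S)$ with probability at least $\epsilon/2$.*

*Proof.* Represent the form by a coset $w_0+C^\perp$, with $w_0\ne0$ of least weight. The form vanishes on $C(S)$ exactly when some word of this coset has support disjoint from $S$. For $w_0$ this has probability at most $1-\epsilon$. Every other word $w_0+w$ has weight at least $|w|/2$, by minimality and the triangle inequality. A union bound and (7) finish the proof. ∎

### E.2 The alphabet

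For each $0<\alpha\le1/50$ there is $\gamma(\alpha)\in(0,1)$ with the following property. For all large $N$, there are binary $\lfloor\alpha N\rfloor\times N$ matrices $P,P'$ such that:

- every nontrivial combination of their rows has weight at least $N/4$;
- $\ker P$ has minimum distance at least $\gamma(\alpha)N$.

To see this, choose $\gamma<1/2$ with binary entropy $\alpha/2$ bits. Uniformly random matrices fail with probability at most $2^{2\alpha N}e^{-N/8}+2^{1-\alpha N/2}$.

Put $\gamma_1=1$. Successively for $i=1,2,3$, let $r_i$ be the least positive integer with $\rho^{r_i\gamma_i}\le1/4$, and set
$$\epsilon_i=\omega^{r_i},\qquad\alpha_{i+1}=\epsilon_i/50,\qquad\gamma_{i+1}=\gamma(\alpha_{i+1}).$$
Note that $\epsilon_2\le\epsilon_1$. Choose an integer
$$\Lambda\ge\max\{2/\alpha_3,\ 4\log_2(1/\epsilon_2),\ 4\log_2(1/\epsilon_3)\}.$$
Let $n_2=\Lambda n_1$, $n_3=\Lambda n_2$ and $B=n_1+n_2+n_3$. Limits below are taken as $n_1\to\infty$. At the end, $n_1$ is fixed at a large value.

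For $i=2,3$, take matrices $P_i,P_i'$ as above, with $n_i$ columns and $m_i=\lfloor\alpha_in_i\rfloor$ rows. Put $C_i=\ker P_i$. Let $C_1$ be the repetition code of length $n_1$.

Choose nonzero $u_1\in C_1$ and $u_2\in C_2$. Since $m_3\ge2n_2$, there is a linear map $T:C_1\times C_2\to\mathbb F_2^{m_3}$ with kernel $\{0,(u_1,u_2)\}$. Define
$$\mathcal X=\{(w_1,w_2,w_3)\in C_1\times C_2\times C_3:\ P_3'w_3=T(w_1,w_2)\}.$$

The rows of $P_3$ and $P_3'$ are linearly independent, so every $(w_1,w_2)$ extends to an element of $\mathcal X$. In particular, some $u_3\in C_3$ has $P_3'u_3=T(u_1,0)=T(0,u_2)$. Set
$$g_1=(0,u_2,u_3),\qquad g_2=(u_1,0,u_3),\qquad g_3=(u_1,u_2,0).$$
For $i=1,2$, let $\phi_i$ read one coordinate of $w_i$ in the support of $u_i$. Let $\phi_3=\phi_1+\phi_2$. This is a triad. Moreover, $w_3$ determines an element of $\mathcal X$ modulo $g_3$.

### E.3 Verification of (H)

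We establish (6) for $g_i$ and bundles of $r_i$ edges.

**Type 1.** View the subspace $\{w_1=0\}$, which contains $g_1$, as a code on blocks 2 and 3. Its dual has dimension at most $m_2+2m_3\le3m_3$.

A dual word whose third block is zero lies in the row space of $P_2$. Any other dual word has third block in the row space of $(P_3,P_3')$, because the code contains $\{0\}\times(\ker P_3\cap\ker P_3')$. So with $\epsilon=\epsilon_1$, the sum in (7) is at most
$$2^{m_2}e^{-\epsilon_1n_2/8}+2^{3m_3}e^{-\epsilon_1n_3/8}\to0.$$
Lemma 3 gives (6) with $q_1=\epsilon_1/2$.

**Type 2.** The subspace $\{w_2=0\}$ contains $g_2$ and projects injectively into block 3. Its image $C$ contains $\ker P_3\cap\ker P_3'$. With $\epsilon=\epsilon_2$, the sum in (7) is at most $2^{2m_3}e^{-\epsilon_2n_3/8}\to0$.

When block 1 is entirely erased, every word of $C$ supported on erased coordinates lifts to $\mathcal X(S)$. This event is independent of the erasures in block 3. Thus (6) holds with $q_2=\epsilon_2^{n_1+1}/2$.

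**Type 3.** If blocks 1 and 2 are entirely erased, then $g_3\in\mathcal X(S)$. Thus (6) holds with $q_3=\epsilon_3^{n_1+n_2}$.

Taking $L_i=\lceil(B+5)/q_i\rceil$ proves (H).

### E.4 Verification of (R)

In each bundle of $\mathcal N_i$, decode $w_i\in C_i$ by ML from block $i$ alone. The union and Bhattacharyya bounds give error probability at most
$$2^{n_i}\rho^{r_i\gamma_in_i}\le2^{-n_i}.$$
The choice of $\Lambda$ gives $L_i=O(n_i2^{n_i/2})$. So all bundles are decoded correctly with probability tending to one. Adding the results gives block $i$ of the input, which proves (R).

Theorem 2 now gives the claim for planar graphs. A known dither can be inserted or removed by changing signs in (3), so Lemma 1 gives the claim for simple graphs. ∎

## F Proof of Corollary 3

Take $\mathcal X$ and the three networks from Appendix E, for Gaussian noise with $\sigma=1$. They satisfy (R) and (H) with strict inequalities.

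For each nontrivial character $\chi$ of $\mathcal X$, let $c_\chi^2$ be the number of coordinates $j$ with $(-1)^{z_j}\equiv\chi(z)$. Put $F=\sum_\chi c_\chi\chi$, and fix an injective map $\iota:\mathcal X\to[0,1]$. For large $T$, the function
$$f(z)=\tfrac12\big(1+F(z)/\sqrt T+\iota(z)/T\big)$$
is injective with values in $(0,1)$. Let $f_{ab}=f(a+b)$, so that $W$ has laws $\mathsf{Bern}(f(z))$.

Consider $T$ parallel edges with the dithered channel $\widetilde{W^K}$. Write their outputs as dithers $d_t$ and signs $Y_{t1},\dots,Y_{tK}$. Relative to the uniform law, the likelihood of $z$ is
$$\prod_{t,l}\Big(1+Y_{tl}\big(2f(z+d_t)-1\big)\Big).$$
Under the uniform law, Taylor expansion and the law of large numbers show that its logarithm is
$$\sum_\chi c_\chi\chi(z)S_\chi-\frac K2\sum_\chi c_\chi^2+o_{\mathbb P}(1),\qquad S_\chi=\frac1{\sqrt T}\sum_{t,l}Y_{tl}\chi(d_t).$$
The $S_\chi$ converge jointly to independent $\mathcal N(0,K)$ variables. The limit is exactly the log-likelihood of $K$ Gaussian observations (3), relative to centered noise and ignoring constant coordinates.

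The likelihood vectors therefore converge in distribution. Their entries are nonnegative with mean one, so by Skorokhod's theorem and Scheffé's lemma they can be coupled to converge in $L^1$. The same holds with $K$ replaced by $1$.

Replace every edge of $\mathcal N_i$ by $T$ parallel edges. The likelihoods of a network are fixed averages of products over independent edges, so they also converge in $L^1$. Hence the distances in (H) converge to their Gaussian values. So do the optimal errors in (R), averaged over the input.

For a dithered channel, this average error can be attained at every input. One randomizes the input by adding the same uniform element to all dithers at one terminal.

Thus $(\widetilde W,\widetilde{W^K})$ is separable for some fixed $T$. Apply Theorem 2 and Lemma 1. ∎

## G Proof of Corollary 4

Let $\mathcal X=\{0,g_1,g_2,g_3\}$, and let $\phi_i$ be the nonzero form vanishing on $g_i$. First define a channel $W_0$ with output $(j,z+\xi)$.

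The flag $j$ equals $i\in\{1,2,3\}$ with probability $\beta_i$, and equals $0$ otherwise. If $j=0$, then $\xi=0$. If $j=i$, then $\xi=g_i$ with probability $\epsilon_i$, and $\xi=0$ otherwise. For small rational $t>0$, take
$$(\beta_1,\epsilon_1)=(t^7,\tfrac12),\qquad(\beta_2,\epsilon_2)=(t,t^9),\qquad(\beta_3,\epsilon_3)=(t^4,t^4).$$

A bundle of $r$ edges determines its input unless all its flags equal the same $j\ne0$. In that case use a majority vote with fair tie-breaking, which can err only by $g_j$. Let $e_j(r)$ be the probability of this error. Then
$$e_j(1)=\beta_j\epsilon_j,\qquad e_j(2)=\beta_j^2\epsilon_j,\qquad e_j(3)=\beta_j^3(3\epsilon_j^2-2\epsilon_j^3).$$
As $t\to0$, their orders are as follows.

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $r=1$ | $t^{7}$ | $t^{10}$ | $t^{8}$ |
| $r=2$ | $t^{14}$ | $t^{11}$ | $t^{12}$ |
| $r=3$ | $t^{21}$ | $t^{21}$ | $t^{20}$ |

In each row, the diagonal entry exceeds the others by a factor of order at least $1/t$. Let $\mathcal N_i$ be a series of $L_i=\lceil t^{-1/2}/e_i(i)\rceil$ bundles, each of $i$ edges.

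An error by $g_i$ does not change $\phi_i$. Adding the estimates therefore finds $\phi_i(z)$ with error at most
$$L_i\sum_{j\ne i}e_j(i)=O(\sqrt t).$$
Since $M=4$, the value $\phi_3(z)$ determines the coset required in (R).

When all flags equal $i$, majority vote is the optimal test between $z$ and $z+g_i$. So the two laws of one bundle are at distance $1-2e_i(i)$. By Lemma 2(2), the distance for $\mathcal N_i$ is at most $e^{-2/\sqrt t}$.

Fix $t$ so that (R) and (H) hold strictly. Let $W$ follow $W_0$, except that with a small probability $\kappa>0$ it returns a uniform output. The three networks are finite, so (R) and (H) persist for small enough $\kappa$. The channel $W$ is regular, and Theorem 2 applies.

A known dither can be added to or removed from the second output coordinate. Lemma 1 therefore gives the claim for simple graphs. ∎
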